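\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Y}{\mathbf{Y}_{\nu}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Sy}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\begin{center}
{\huge Neutrino-mass constraints on\\[6pt] flavored CP-violating phases}\\[0.8cm]
Claude. Autonomous unpublished manuscript\\[0.8cm]
\textbf{Abstract}
\end{center}

\begin{quote}
\noindent The lepton Electric Dipole Moments (EDMs) induced by the phases of a type I seesaw are bounded under Minimal Flavor Violation (MFV). The bounds hold to all orders in the spurions, for any complex Casas--Ibarra matrix, and for any spectrum of the three right-handed neutrinos. They follow from an alignment property: in a suitable phase convention, all the neutrino spurions are simultaneously real up to $5(\rho+\rho')$, however large the Yukawa couplings. Here $\rho=M_3\sum_i m_{\nu i}/v_u^2$, with $M_3$ the largest right-handed mass, and $\rho'$ measures in the same units the response of the light masses to a stretching of the heavy spectrum. The EDMs thus obey an analogue of the Davidson--Ibarra bound of leptogenesis. Bounds involving $\rho$ alone are derived for degenerate right-handed neutrinos, for two of them, and for the lepton-number conserving structures of the supersymmetric seesaw. Explicit examples show that the dependences on the neutrino masses are optimal, that $\rho'$ cannot be omitted in general, and that no such bound exists with four right-handed neutrinos.
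\end{quote}

\section{Introduction}

Minimal Flavor Violation (MFV) protects a theory of New Physics from low-energy constraints by building all its flavor couplings out of those responsible for the fermion masses~\cite{MFV}. For quarks, these building blocks are measured. For leptons with a type I seesaw, they are not: the neutrino Yukawa coupling contains six CP-violating parameters and depends on a complex orthogonal matrix $\mathbf{R}$ whose entries are unbounded~\cite{CI}. It can therefore be large and complex at any seesaw scale. One may then expect large Electric Dipole Moments (EDMs) from the operator
\begin{equation}
H_{eff}=\frac{e}{\Lambda^{2}}\frac{\alpha}{4\pi}(\mathbf{Y}_e\,\mathcal{C})^{IJ}\,\bar\psi_R^I\sigma_{\mu\nu}\psi_L^JF^{\mu\nu}H_d+h.c.\;,\qquad
\frac{d_I}{e}=\frac{\alpha\, m_{e^I}}{2\pi\Lambda^2}\im\mathcal{C}^{II}\;,
\label{Op}
\end{equation}
even if the New Physics brings no phase of its own.

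Mercolli and Smith~\cite{MS}, whose normalization we use in Eq.~(\ref{Op}), sorted the MFV phases into flavor-blind, flavor-diagonal and flavor off-diagonal ones, in decreasing order of their effect on the EDMs. They placed the neutrino phases in the last class and found them negligible. This conclusion was drawn for degenerate right-handed neutrinos, with the two spurions $\mathbf{Y}_e^\dagger\mathbf{Y}_e$ and $\Y^\dagger\Y$, from a one-loop scan in the MSSM in which the imaginary angles of $\mathbf{R}$ did not exceed $1/2$. The non-degenerate case was left open.

Other studies indicate that these restrictions matter. He, Lee, Li and Tandean~\cite{He} found that in the seesaw, with $\mathbf{R}$ allowed to be complex, the same two spurions can bring $d_e$ to its experimental limit. Smith and Touati~\cite{ST} constructed the leading CP-odd flavor structures for the various seesaw mechanisms. In supersymmetry, a split spectrum generates further structures~\cite{SUSY}, which Joaquim, Masina and Riotto~\cite{JMR} bounded at leading order using $\tau\to e\gamma$, barring cancellations. At the all-order level, the saturation theorem of Ref.~\cite{Sat} shows that the flavor symmetry alone puts no restriction on $\mathcal{C}$, so any bound must involve the size of the expansion coefficients.

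Two earlier results are closest to ours. Archambault, Czarnecki and Pospelov~\cite{ACP} computed the two-loop EDM for one lepton generation and two heavy neutrinos, and noticed that it is at most linear in the light neutrino mass even when the Yukawa couplings are large. Also, exactly massless neutrinos are known to require a Yukawa matrix of rank at most one if there are three singlets~\cite{KS}, and a conserved lepton number if they are to stay massless order by order~\cite{KS,MPW}. To our knowledge, no bound on the EDMs has been given which covers three massive generations, all orders in the spurions, and all $\mathbf{R}$.

We derive such a bound here. Its general form is
\begin{equation}
|\im\mathcal{C}^{II}|_{\nu}\leq 5\,\mathcal{N}\,b\,(\rho+\rho')\;,\qquad \rho=\frac{M_3\sum_i m_{\nu i}}{v_u^2}\;,
\label{Preview}
\end{equation}
where the subscript selects the contribution of the neutrino phases, $b$ is the largest eigenvalue of $\Y^\dagger\Y$, and $\mathcal{N}$ is an explicit weighted sum of the MFV coefficients. The quantity $\rho'$, defined in Eq.~(\ref{rho}), vanishes for degenerate right-handed neutrinos. Counting spurions would only give $\mathcal{O}(b^2)$. The gain is the factor $(\rho+\rho')/b$, with $\rho\approx3\times10^{-6}$ for $M_3=10^9$~GeV. The result is similar in form to the bound of Davidson and Ibarra on the CP asymmetry of leptogenesis~\cite{DI}.

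In the next section, we set up the MFV expansion for a general heavy spectrum and separate the neutrino phases from the others. In the third section, we prove the alignment of the spurions, deduce Eq.~(\ref{Preview}) and its refinements, and compare with experiment. The fourth section shows by examples that the bounds cannot be parametrically improved, and the last one collects our results.

\section{The MFV expansion for a general seesaw spectrum}

Throughout, $\|\X\|$ is the largest singular value of a matrix and $\|\X\|_1\geq\|\X\|$ is the sum of its singular values. Complex conjugation and imaginary parts are taken entry by entry, $\im\X=(\X-\X^*)/2i$. Since $\|\X^*\|=\|\X\|$,
\begin{equation}
\|\im\X\|\leq\|\X-\X_0\|\quad\text{for any real matrix }\X_0\;.
\label{ImNorm}
\end{equation}

\subsection{Spurions and heavy-mass dependences}

We take $\mathbf{Y}_e$ and $\mathbf{M}_R=\operatorname{diag}(M_1,M_2,M_3)$ diagonal and positive, with $M_1\leq M_2\leq M_3$, and define
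\begin{equation}
\Delta_1=\ln\frac{M_2}{M_1}\;,\qquad\Delta_2=\ln\frac{M_3}{M_2}\;,\qquad\Delta=\Delta_1+\Delta_2\;.
\end{equation}
The light neutrino masses are those given by the seesaw formula,
\begin{equation}
v_u^2\,\Y^T\mathbf{M}_R^{-1}\Y=U^*\operatorname{diag}(m_{\nu1},m_{\nu2},m_{\nu3})\,U^\dagger\;,
\label{Seesaw}
\end{equation}
at the scale where the spurions are defined. One remains free to rephase each lepton flavor, equally for the doublet and the singlet. This sends $\Y$ to $\Y\mathbf{P}$, with $\mathbf{P}$ diagonal and unitary, and leaves $\mathbf{Y}_e$ and the entries $\mathcal{C}^{II}$ unchanged.

A heavy neutrino line either conserves lepton number or violates it by two units, and carries some function of its mass. The spurions are thus
\begin{equation}
\A=\mathbf{Y}_e^\dagger\mathbf{Y}_e\;,\qquad\B_f=\Y^\dagger f\,\Y\;,\qquad\Sy_f=\Y^Tf\,\Y\;,
\label{Spurions}
\end{equation}
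with $f=\operatorname{diag}(f_1,f_2,f_3)$ real. We write $\B$ and $\Sy$ when $f=\mathbf{1}$. The spurions $\Sy_f$ are dimensionless and can arise at the seesaw threshold, so we do not treat them as power suppressed. We call $f$ a \textit{profile} when it is normalized such that
\begin{equation}
|f_i|\leq1\;,\qquad|f_i-f_j|\leq|\ln(M_i/M_j)|\;,
\label{Profile}
\end{equation}
and use only profiles from now on. Then
\begin{equation}
\|\A\|=y_\tau^2\equiv a\;,\qquad\|\B_f\|,\ \|\Sy_f\|\leq\|\Y\|^2\equiv b\;.
\label{ab}
\end{equation}

This normalization loses no generality. With $\delta_j=\min(1,\Delta_j)$, the values $g_i=g(\ln M_i)$ of any function decompose on three profiles as
\begin{equation}
(g_1,g_2,g_3)=g_1\,(1,1,1)+\frac{g_2-g_1}{\delta_1}\,(0,\delta_1,\delta_1)+\frac{g_3-g_2}{\delta_2}\,(0,0,\delta_2)\;,
\end{equation}
where a term with $\delta_j=0$ is omitted. If $g$ and its derivative are bounded, so are the three coefficients, uniformly in the spectrum. A loop function of several heavy masses is decomposed one argument at a time, and has bounded coefficients if it is bounded together with its derivatives of at most first order in each argument. Large logarithms of the cutoff go into the coefficients.

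\subsection{Spurion chains and classes of phases}

A \textit{chain} is a product of the matrices (\ref{Spurions}), their transposes and their conjugates, with the $U(3)_L$ indices contracted covariantly. Examples are $\B_f\A\B_g$ and $\Sy_f^\dagger\A^T\Sy_g$. A \textit{term} $t$ is one open chain transforming like $\A$, possibly the identity, times any number of normalized traces $\frac13\tr$ of chains. The MFV expansion is
\begin{equation}
\mathcal{C}=\sum_tc_t\,t\;,\qquad\|t\|\leq a^pb^k\;,
\label{Series}
\end{equation}
where $p$ counts the factors $\A$ in $t$, and $k$ counts its neutrino spurions. The coefficients $c_t$ may depend on the heavy masses, but not on $\Y$. If the sum is infinite, we assume that $\sum|c_t|a^pb^k$ converges.

Every covariant power series in the lepton Yukawa couplings has this form. Indeed, the sign of each heavy neutrino field is unphysical, so each row of $\Y$ enters through bilinears in that row and its conjugate. For degenerate states, the sign changes extend to an orthogonal group and only the sums of these bilinears occur. Invariance under $U(3)_E$ leaves $\A$, and the remaining $U(3)_L$ indices must be contracted with Kronecker symbols~\cite{Weyl}. In particular, each chain contains as many factors $\Sy_f$ as $\Sy_f^\dagger$. The expansion of Ref.~\cite{MS} is the part of Eq.~(\ref{Series}) built from $\A$ and $\B$ alone.

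As stressed in Ref.~\cite{MS}, a Cayley--Hamilton reduction moves complex traces into the coefficients. We therefore perform no reduction and keep all the traces explicit. The $c_t$ can then be chosen real exactly when $\mathcal{C}(\Y^*)=\mathcal{C}(\Y)^*$, that is, when the Yukawa couplings are the only source of CP violation (see also Refs.~\cite{MFV,PS}). In general,
\begin{equation}
\im\mathcal{C}^{II}=\sum_t\im c_t\,\re t^{II}+(\im\mathcal{C}^{II})_\nu\;,\qquad
(\im\mathcal{C}^{II})_\nu\equiv\sum_t\re c_t\,\im t^{II}\;.
\label{Split}
\end{equation}

\paragraph{Phases of the coefficients.}
The first sum contains the flavor-blind phase, from $t=\mathbf{1}$, which is unsuppressed. If the open chain contains a neutrino spurion, then up to diagonal factors it starts with $\Y^\dagger$ and ends with $\Y$. The $I$th column of $\Y$ has squared length $\B^{II}$, so that $|t^{II}|\leq a^pb^{k-1}\B^{II}$. This is the flavor-diagonal suppression of Ref.~\cite{MS}, which thus persists to all orders and for any spectrum.

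\paragraph{Neutrino phases.}
The second sum is our subject. It starts at $k=2$, because a chain with a single hermitian $\B_f$ among real diagonal matrices has real diagonal entries. We measure its coefficients by
\begin{equation}
\mathcal{N}=\sum_{t,\;k\geq2}k\,|\re c_t|\,a^pb^{k-2}\;.
\label{Norm}
\end{equation}
For a given model, $\mathcal{N}$ is a number to be computed, and it involves no inverse power of $b$. It is finite for any truncated expansion. For the complete series of products of $\A$ and $\B$ with $|c_t|\leq1$, there are $\binom{k+p}{p}$ terms of each order, so $\mathcal{N}\leq\sum_{k\geq2}k\,b^{k-2}(1-a)^{-k-1}$, which converges for $a+b<1$.

\subsection{Two measures of the light neutrino masses}

Set $x_i=M_i/M_3\leq1$ and $\Z=\operatorname{diag}(x_i^{-1/2})\,\Y$. Denoting the rows of $\Z$ by $z_i^T$, we introduce the matrices
\begin{equation}
\hh_i=z_i^*z_i^T\;,\qquad\nn_i=z_iz_i^T\;,
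\end{equation}
and the two combinations
\begin{equation}
\N=\Z^T\Z=\nn_1+\nn_2+\nn_3\;,\qquad
\K=\Z^T\ln\Big(\frac{\mathbf{M}_R}{M_2}\Big)\Z=\Delta_2\nn_3-\Delta_1\nn_1\;.
\label{NK}
\end{equation}
Their norms are the small parameters of our analysis. Using Eq.~(\ref{Seesaw}),
\begin{equation}
\rho\equiv\|\N\|_1=\frac{M_3\sum_im_{\nu i}}{v_u^2}\;,\qquad\rho'\equiv\|\K\|_1\;,\qquad\xi\equiv\frac{\rho'}{\rho}\;.
\label{rho}
\end{equation}

The ratio $\xi$ measures a fine-tuning. If the spectrum is stretched as $M_i\to M_2(M_i/M_2)^{1+s}$ at fixed $\Y$, the light mass matrix $v_u^2\N/M_3$ changes by $-s\,v_u^2\K/M_3$ to first order. Thus $\xi$ is large only if the light masses result from a cancellation between states of different mass. It vanishes for a degenerate spectrum. A degenerate pair with $z_2=iz_1$ contributes to neither $\N$ nor $\K$, so large Yukawa couplings protected by lepton number do not make $\xi$ large.

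Without supersymmetry, $\K$ also has a direct meaning. For $M_i\gg m_h$, the one-loop correction to the light mass matrix~\cite{Loop} is, up to its sign and to a multiple of the tree-level matrix,
\begin{equation}
\kappa\,\frac{v^2}{M_3}\K\;,\qquad\kappa=\frac{m_h^2+3m_Z^2}{16\pi^2v^2}\approx8.5\times10^{-3}\;,
\label{OneLoop}
\end{equation}
with $v_u=v=174$~GeV. If this term does not exceed the tree-level one in the norm $\|\cdot\|_1$, then $\xi\leq1/\kappa\approx120$. No assumption on $\xi$ is needed for the inequalities below.

\section{Neutrino phases and leptonic EDMs}

Our strategy is to show that every neutrino spurion is close to a real multiple of $w^*w^T$ or $ww^T$, with the same vector $w$ for all of them. The phases of a single vector can be rotated away, so CP violation is then confined to the remainders.

\subsection{Preliminaries: two matrix inequalities}

Both facts are elementary, and we prove them for completeness.

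\paragraph{Differences of rank-one matrices.}
Let $u$ and $q$ be complex vectors. The matrices $uu^T-qq^T$ and $u^*u^T-q^*q^T$ have at most two non-zero singular values $s_1,s_2$. For both, the product $s_1s_2$ is the Gram determinant $|u|^2|q|^2-|u^\dagger q|^2$. The sum $s_1^2+s_2^2$ is $|u|^4+|q|^4-2\re[(u^\dagger q)^2]$ for the first, and $|u|^4+|q|^4-2|u^\dagger q|^2$ for the second. Therefore
\begin{subequations}
\begin{align}
\|uu^T-qq^T\|_1^2&=(|u|^2+|q|^2)^2-4(\re u^\dagger q)^2\;,\\
\|u^*u^T-q^*q^T\|_1^2&=(|u|^2+|q|^2)^2-4|u^\dagger q|^2\;,
\end{align}
\end{subequations}
and we conclude that
\begin{equation}
\|u^*u^T-q^*q^T\|_1\leq\|uu^T-qq^T\|_1\;,\quad\text{with equality if }u^\dagger q\text{ is real}.
\label{Lem1}
\end{equation}

\paragraph{Only one large singular value.}
Write $\Z=\mathbf{V}\mathbf{D}\mathbf{W}^\dagger$, with $\mathbf{V},\mathbf{W}$ unitary, $\mathbf{D}=\operatorname{diag}(\sigma_1,\sigma_2,\sigma_3)$ and $\sigma_1\geq\sigma_2\geq\sigma_3\geq0$. The matrix $\mathbf{O}=\mathbf{V}^T\mathbf{V}$ is unitary, so
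\begin{equation}
\rho=\|\mathbf{DOD}\|_1\geq|\tr(\mathbf{O}^\dagger\mathbf{DOD})|=\sum_{i,j}|\mathbf{O}^{ij}|^2\sigma_i\sigma_j\;.
\end{equation}
The $|\mathbf{O}^{ij}|^2$ form a doubly stochastic matrix, which by Birkhoff's theorem is an average of permutation matrices. By the rearrangement inequality, the sum is smallest for the order-reversing permutation. Hence
\begin{equation}
\rho\geq\sigma_2^2+2\sigma_1\sigma_3\geq\sigma_2^2+\sigma_3^2\;.
\label{Lem2}
\end{equation}
Let $w^*$ be a unit eigenvector of $\Z^\dagger\Z$ with eigenvalue $\sigma_1^2$. Then
\begin{equation}
\|\Z^\dagger\Z-\sigma_1^2\,w^*w^T\|_1\leq\rho\;.
\label{RankOne}
\end{equation}
We fix the overall phase of $w$ by requiring $w^\dagger z_2$ to be real.

\subsection{Alignment of the spurions}

Let $f$ be a profile and $F_i=x_if_i$, so that $\B_f=\sum_iF_i\hh_i$ and $\Sy_f=\sum_iF_i\nn_i$. Since $x_i\leq1$, one has $|x_i-x_j|\leq|\ln(M_i/M_j)|$, and Eq.~(\ref{Profile}) gives
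\begin{equation}
|F_i|\leq1\;,\qquad|F_i-F_j|\leq2\min\big(1,|\ln(M_i/M_j)|\big)\leq2\delta\;,\qquad\delta\equiv\min(1,\Delta)\;.
\label{F}
\end{equation}
We first suppose $\Delta>0$.

\paragraph{Elimination of the lightest and heaviest states.}
Define $\lambda_1=\Delta_2/\Delta$ and $\lambda_3=\Delta_1/\Delta$, which add up to one. From Eq.~(\ref{NK}),
\begin{equation}
\G_1\equiv\nn_1+\lambda_1\nn_2=\lambda_1\N-\frac{\K}{\Delta}\;,\qquad
\G_3\equiv\nn_3+\lambda_3\nn_2=\lambda_3\N+\frac{\K}{\Delta}\;.
\end{equation}
Their hermitian counterparts are $\E_j\equiv\hh_j-\lambda_j\hh_2$, for $j=1,3$. Applying Eq.~(\ref{Lem1}) to $u=z_j$ and $q=i\sqrt{\lambda_j}\,z_2$ shows that $\|\E_j\|_1\leq\|\G_j\|_1$. Thus
\begin{equation}
\|\E_1\|_1+\|\E_3\|_1\leq\|\G_1\|_1+\|\G_3\|_1\leq\eta\equiv\rho+\frac{2\rho'}{\Delta}\;,\qquad\delta\,\eta\leq\rho+2\rho'\;.
\label{eta}
\end{equation}
We also have the exact relations
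\begin{equation}
\N=\G_1+\G_3\;,\qquad\Z^\dagger\Z=2\hh_2+\E_1+\E_3\;.
\label{Sums}
\end{equation}
The error $\eta$ need not be small for a nearly degenerate spectrum. The next two steps are arranged so that it always comes multiplied by a mass splitting.

\paragraph{Hermitian spurions.}
Let $\bar F=\frac12(F_2+\lambda_1F_1+\lambda_3F_3)$. This is a weighted average of the $F_i$, so $|\bar F|\leq1$ and $|F_i-\bar F|\leq2\delta$. Substituting $\hh_j=\lambda_j\hh_2+\E_j$ and using Eq.~(\ref{Sums}),
\begin{align}
\B_f&=2\bar F\,\hh_2+F_1\E_1+F_3\E_3\nonumber\\
&=\bar F\,\Z^\dagger\Z+(F_1-\bar F)\E_1+(F_3-\bar F)\E_3\;.
\end{align}
With Eqs.~(\ref{RankOne}) and (\ref{eta}), it follows that
\begin{equation}
\|\B_f-\bar F\sigma_1^2\,w^*w^T\|_1\leq\rho+2\delta\eta\leq3\rho+4\rho'\;.
\label{AlignB}
\end{equation}

\paragraph{Symmetric spurions.}
Substituting $\nn_j=-\lambda_j\nn_2+\G_j$ gives in the same way
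\begin{equation}
\Sy_f=2(F_2-\bar F)\,\nn_2+F_2\N+(F_1-F_2)\G_1+(F_3-F_2)\G_3\;.
\label{Sf}
\end{equation}
The last three terms together have norm at most $\rho+2\delta\eta\leq3\rho+4\rho'$. For the first, recall that $w^\dagger z_2$ is real. The equality case of Eq.~(\ref{Lem1}), followed by Eqs.~(\ref{Sums}), (\ref{RankOne}) and (\ref{eta}), yields
\begin{equation}
\|2\nn_2-\sigma_1^2\,ww^T\|_1=\|2\hh_2-\sigma_1^2\,w^*w^T\|_1\leq\rho+\eta=2\rho+\frac{2\rho'}{\Delta}\;.
\end{equation}
This error is multiplied by
\begin{equation}
|F_2-\bar F|\leq\frac{\lambda_1|F_2-F_1|+\lambda_3|F_2-F_3|}{2}\leq\min\Big(1,\frac{2\Delta_1\Delta_2}{\Delta}\Big)\leq\min\Big(1,\frac\Delta2\Big)\;,
\end{equation}
so it contributes at most $2\rho+\rho'$. Altogether,
\begin{equation}
\|\Sy_f-(F_2-\bar F)\sigma_1^2\,ww^T\|_1\leq5(\rho+\rho')\;.
\label{AlignS}
\end{equation}

If $\Delta=0$, the profile is a constant $f$, so $\B_f=f\Z^\dagger\Z$ and $\Sy_f=f\N$. Eqs.~(\ref{AlignB}) and (\ref{AlignS}) then hold directly, with $\bar F=F_2=f$.

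\paragraph{A nearly real basis.}
A rephasing of the leptons acts as $z_i\to\mathbf{P}z_i$ and $w\to\mathbf{P}w$, and preserves all the above relations. We choose $\mathbf{P}$ so that the three components of $w$ are real. Since $w$ does not depend on $f$, Eq.~(\ref{ImNorm}) gives our central result: \textit{for any $\Y$ and any three heavy masses, there is one phase convention in which, for every profile,}
\begin{equation}
\boxed{\;\|\im\B_f\|\leq5(\rho+\rho')\;,\qquad\|\im\Sy_f\|\leq5(\rho+\rho')\;.\;}
\label{Real}
\end{equation}
The constant depends neither on the size of the Yukawa couplings nor on the heavy mass ratios.

\subsection{Bounds on the EDMs}

A term $t$ is a multilinear function, with real coefficients, of its $k$ neutrino spurions $\X_1,\dots,\X_k$. Its norm is at most $a^p\prod_j\|\X_j\|$ for arbitrary arguments. Conjugating one argument at a time,
\begin{equation}
t-t^*=\sum_{j=1}^kt(\X_1^*,\dots,\X_{j-1}^*,\,\X_j-\X_j^*,\,\X_{j+1},\dots,\X_k)\;,
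\end{equation}
and so, in any phase convention,
\begin{equation}
|\im t^{II}|\leq\|\im t\|\leq k\,a^pb^{k-1}\max_j\|\im\X_j\|\;.
\label{Tele}
\end{equation}
The left-hand side does not depend on the convention, which can thus be chosen to suit each of the cases below.

\paragraph{Arbitrary spectrum.}
Inserting Eq.~(\ref{Real}) into Eq.~(\ref{Tele}) and summing over the terms with $k\geq2$, we obtain for each charged lepton
\begin{equation}
\boxed{\;|\im\mathcal{C}^{II}|_\nu\leq5\,\mathcal{N}\,b\,(\rho+\rho')\;.\;}
\label{Main}
\end{equation}
This is more than a consequence of approximate lepton number conservation. For three distinct masses, the choice $z_j=i\sqrt{\lambda_j}\,z_2$ ($j=1,3$) has $\rho=\rho'=0$, while Eq.~(\ref{Sf}) shows that the lepton-number violating spurions $\Sy_f$ do not vanish and can be large. Their contributions to the EDMs nevertheless vanish to all orders.

\paragraph{Degenerate right-handed neutrinos.}
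In the setting of Ref.~\cite{MS}, $\rho'=0$ and the bound can be strengthened. The only neutrino spurions are $\B=\Z^\dagger\Z$ and $\Sy=\N$, and the terms fall into two groups.

Consider first those without $\Sy$. If $p=0$, they are hermitian. If $k\leq2$, their diagonal entries are real polynomials in $\B^{JJ}$ and $|\B^{JK}|^2$. So only $p\geq1$ and $k\geq3$ contribute. By Eq.~(\ref{Lem2}), the eigenvalues of $\B-\sigma_1^2w^*w^T$ lie between $0$ and $\rho$. Taking $w$ real and $\X_0=\sigma_1^2ww^T+\frac{\rho}{2}\mathbf{1}$ in Eq.~(\ref{ImNorm}) gives $\|\im\B\|\leq\rho/2$, to be used in Eq.~(\ref{Tele}).

The other terms contain both $\Sy$ and $\Sy^\dagger$, so $\|t\|\leq a^pb^{k-2}\rho^2$. For $k=2$, their diagonal entries are real combinations of the $|\Sy^{JK}|^2$, so again $k\geq3$. Adding the two groups,
\begin{equation}
\boxed{\;|\im\mathcal{C}^{II}|_\nu\leq\tfrac12\,\mathcal{N}_B\,a\,b^2\rho+\mathcal{N}_S\,b\,\rho^2\;,\;}
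\label{Deg}
\end{equation}
where
\begin{equation}
\mathcal{N}_B=\sum_{\substack{t\text{ without }\Sy\\k\geq3,\;p\geq1}}k\,|\re c_t|\,a^{p-1}b^{k-3}\;,\qquad
\mathcal{N}_S=\sum_{\substack{t\text{ with }\Sy\\k\geq3}}|\re c_t|\,a^pb^{k-3}\;.
\end{equation}
No restriction on the imaginary angles of $\mathbf{R}$ is involved.

For the simplest structure in each group (see Refs.~\cite{MS,He,ST}), the best constants can be given. Let $T=\im(\B^{12}\B^{23}\B^{31})$, so that $\im(\B^2\A\B)^{11}=(y_\tau^2-y_\mu^2)\,T$. If $b\geq b'\geq b''$ are the eigenvalues of $\B$, and $J_B$ is the Jarlskog parameter of the unitary matrix diagonalizing it, then~\cite{Jarlskog}
\begin{equation}
|T|=|J_B|\,(b-b')(b-b'')(b'-b'')\;,\qquad|J_B|\leq\frac1{6\sqrt3}\;,
\label{T}
\end{equation}
and $b'\leq\rho$ by Eq.~(\ref{Lem2}). For the second group, $\im(\B\Sy^\dagger\Sy)^{II}$ is unchanged if $\B$ and $\Sy^\dagger\Sy$ are replaced by $\B-\frac b2\mathbf{1}$ and $\Sy^\dagger\Sy-\frac{\rho^2}{2}\mathbf{1}$, whose norms are at most $b/2$ and $\rho^2/2$. Hence
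\begin{equation}
|\im(\B^2\A\B)^{11}|\leq\frac{(y_\tau^2-y_\mu^2)\,b^2\rho}{6\sqrt3}\;,\qquad|\im(\B\Sy^\dagger\Sy)^{II}|\leq\frac{b\,\rho^2}{4}\;.
\label{Sharp}
\end{equation}

\paragraph{Lepton-number conserving chains.}
The leading logarithms of the supersymmetric seesaw involve only $\A$ and the $\B_f$~\cite{SUSY,JMR}. For expansions of this kind, $\rho'$ can be dispensed with for any spectrum. Let $\mathbf{\Pi}$ project on a leading eigenvector of $\B$, made real by rephasing. Since $x_i\leq1$, the second singular value of $\Y$ is at most $\sigma_2$, so $\|\Y(\mathbf{1}-\mathbf{\Pi})\|\leq\sqrt\rho$. The matrix $\mathbf{\Pi}\B_f\mathbf{\Pi}$ is a real multiple of $\mathbf{\Pi}$, and
\begin{equation}
\B_f-\mathbf{\Pi}\B_f\mathbf{\Pi}=\Y^\dagger f\,\Y(\mathbf{1}-\mathbf{\Pi})+(\mathbf{1}-\mathbf{\Pi})\Y^\dagger f\,\Y\mathbf{\Pi}
\end{equation}
has norm at most $2\sqrt{b\rho}$. Eq.~(\ref{Tele}) then gives, however finely tuned the light masses are,
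\begin{equation}
|\im\mathcal{C}^{II}|_\nu\leq2\,\mathcal{N}\,b^{3/2}\rho^{1/2}\;.
\label{LNC}
\end{equation}

\paragraph{Two right-handed neutrinos.}
Here too $\rho'$ is not needed. Define $\Z$ and $\rho$ with the heavier of the two masses. Then $\nn_1+\nn_2=\N$, and Eq.~(\ref{Lem1}) gives $\|\hh_1-\hh_2\|_1\leq\rho$. Since
\begin{equation}
\B_f=(F_1+F_2)\hh_2+F_1(\hh_1-\hh_2)\;,\qquad\Sy_f=(F_2-F_1)\nn_2+F_1\N\;,
\end{equation}
all the spurions are real up to $\rho$ once $z_2$ is made real. Thus $|\im\mathcal{C}^{II}|_\nu\leq\mathcal{N}b\rho$. This extends the observation of Ref.~\cite{ACP} to three flavors and to all orders.

\paragraph{Slepton soft-breaking terms.}
In the MSSM, MFV is imposed on $\mathbf{m}_L^2=m_0^2\Q_L$, $\mathbf{m}_E^2=m_0^2(\mathbf{1}+\mathbf{Y}_e\Q_E\mathbf{Y}_e^\dagger)$ and $\A_e=A_0\mathbf{Y}_e\Q_A$, with each $\Q$ a series like (\ref{Series}). Eq.~(\ref{Tele}) bounds whole matrices. So for real coefficients, all three satisfy, in the single convention of Eq.~(\ref{Real}),
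\begin{equation}
\|\im\Q\|\leq5(\rho+\rho')\sum_{t,\;k\geq1}k\,|c_t|\,a^pb^{k-1}\;.
\label{Soft}
\end{equation}
If the other MSSM parameters are real, a CP-odd observable determined by the soft terms obeys $O(\Q^*)=-O(\Q)$. Whenever it has a Lipschitz constant $L$ with respect to the largest of the three norms,
\begin{equation}
|O(\Q)|=\tfrac12|O(\Q)-O(\Q^*)|\leq L\max\|\im\Q\|\;.
\end{equation}
The suppression by $\rho+\rho'$ therefore does not rely on the mass-insertion approximation, nor on the one-loop order.

\subsection{Comparison with experiment}

With $v_u\approx174$~GeV, Eqs.~(\ref{Op}) and (\ref{rho}) read
\begin{equation}
d_e\approx1.17\times10^{-26}\,e\,\text{cm}\,\Big(\frac{\text{TeV}}{\Lambda}\Big)^2\im\mathcal{C}^{11}\;,\qquad
\rho\approx3.3\times10^{-6}\,\frac{M_3}{10^9\,\text{GeV}}\,\frac{\sum m_{\nu i}}{0.1\,\text{eV}}\;.
\end{equation}
In these estimates we ignore the running of the light masses. The limit $|d_e|<4.1\times10^{-30}\,e\,$cm~\cite{JILA} requires $|\im\mathcal{C}^{11}|<3.5\times10^{-4}\,(\Lambda/\text{TeV})^2$, so a flavor-blind phase of order one needs $\Lambda\gtrsim50$~TeV. Counting spurions would suggest the same for the neutrino phases when $b\sim1$. Instead, Eq.~(\ref{Main}) gives
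\begin{equation}
|d_e|_\nu\leq2\times10^{-31}\,e\,\text{cm}\times\mathcal{N}b\,(1+\xi)\,\frac{M_3}{10^9\,\text{GeV}}\,\frac{\sum m_{\nu i}}{0.1\,\text{eV}}\,\Big(\frac{\text{TeV}}{\Lambda}\Big)^2\;.
\end{equation}
Conversely, an electron EDM can be attributed to the neutrino phases only if
\begin{equation}
M_3\geq\frac{2\times10^{10}\,\text{GeV}}{\mathcal{N}b\,(1+\xi)}\,\frac{|d_e|}{4.1\times10^{-30}\,e\,\text{cm}}\,\frac{0.1\,\text{eV}}{\sum m_{\nu i}}\,\Big(\frac{\Lambda}{\text{TeV}}\Big)^2\;.
\label{Mmin}
\end{equation}
Model-dependent factors, such as powers of $\tan\beta$, logarithms or additional loop factors, are contained in $\mathcal{N}$.

The degenerate case is more restrictive. As an illustration, keep the two structures of Eq.~(\ref{Sharp}) with unit coefficients, and take $b\leq1$, $a\leq1/4$ (that is, $\tan\beta\lesssim50$), $\Lambda=1$~TeV and $\sum m_{\nu i}=0.1$~eV. Reaching the present limit requires $\rho/(24\sqrt3)+\rho^2/4\geq3.5\times10^{-4}$. This means $\rho>0.012$, or $M_R>3\times10^{12}$~GeV, whatever the matrix $\mathbf{R}$.

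\section{Beyond the bounds: saturation and counterexamples}

We now check that the bounds have the best possible dependence on $b$, $\rho$ and $\rho'$, and that their hypotheses are needed. The examples are meant to test the inequalities, and do not fit the oscillation data unless stated. In the first two, $\Delta_1=\Delta_2=1$, so that $x=(\mathrm{e}^{-2},\mathrm{e}^{-1},1)$. The projector on the $i$th heavy state is then a profile, and we call its spurions $\B_{(i)}$ and $\Sy_{(i)}$.

\paragraph{Both $\rho$ and $\rho'$ enter linearly.}
Take $\nn_i=\zeta_i\operatorname{diag}(1,0,0)$, with
\begin{equation}
\zeta_1=b_0\;,\qquad\zeta_2=-2b_0+i(r+r')\;,\qquad\zeta_3=b_0-ir'\;,
\end{equation}
where $r,r'\geq0$ and $r+r'\leq b_0$. Then $\rho=r$, $\rho'=r'$ and $b=\sum x_i|\zeta_i|<3b_0$, while
\begin{equation}
\im(\Sy_{(1)}^\dagger\Sy_{(2)})^{11}=\mathrm{e}^{-3}\,b_0\,(\rho+\rho')\geq\frac{b\,(\rho+\rho')}{3\,\mathrm{e}^3}\;.
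\end{equation}
So Eq.~(\ref{Main}) is optimal up to its numerical constant, for any ratio $\rho'/\rho$. For $r=0$ and $r'=b_0$, the neutrinos are massless at tree level but the EDM is of order $b^2$. Thus $\rho'$ cannot be dropped. (Light neutrinos coexisting with large lepton number violation have recently been studied in Ref.~\cite{HIRS}.)

Only the electron couples to the heavy states in this example, so there is no flavor mixing at all. The mechanism is the one of Refs.~\cite{NgNg,ACP}. It shows that for a split spectrum, the neutrino phases are not all flavor off-diagonal, and that limits on $\ell^I\to\ell^J\gamma$ cannot replace Eq.~(\ref{Main}).

\paragraph{The square root for lepton-number conserving chains.}
Take $u=\sqrt{b_0/2}\,(1,1,0)^T$ and $q=\sqrt{r/2}\,(1,-1,0)^T$ with $r\leq b_0$, and set
\begin{equation}
z_1=u\;,\qquad z_2=\frac{iu-q}{\sqrt2}\;,\qquad z_3=\frac{iu+q}{\sqrt2}\;.
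\end{equation}
Then $\N=qq^T$, so $\rho=r$, and $b\leq\|\Z\|^2=2b_0$. One finds $\im(\B_{(1)}\B_{(2)})^{11}=\frac14\mathrm{e}^{-3}b_0^{3/2}\rho^{1/2}$, which has the scaling of Eq.~(\ref{LNC}).

\paragraph{The constants for a degenerate spectrum.}
Take $z_1=u/\sqrt2$, $z_2=iu/\sqrt2$ and $z_3=q$. Then $\Sy=qq^T$, $\rho=|q|^2$ and $\B=u^*u^T+q^*q^T$. With $\omega=\exp(2\pi i/3)$, two choices give
\begin{subequations}
\begin{align}
u&=\sqrt{\tfrac{b_0}{3}}\,(1,1,1)^T,&q&=\sqrt{\tfrac{\rho}{3}}\,(1,\omega,\omega^2)^T:&&T=\frac{b_0\,\rho\,(b_0-\rho)}{6\sqrt3}\;,\label{Tri}\\
u&=\sqrt{\tfrac{b_0}{2}}\,(1,1,0)^T,&q&=\sqrt{\tfrac{\rho}{2}}\,(1,i,0)^T:&&\im(\B\Sy^\dagger\Sy)^{11}=-\frac{b_0\,\rho^2}{4}\;.
\end{align}
\end{subequations}
Since $b_0\leq b\leq b_0+\rho$, both constants in Eq.~(\ref{Sharp}) are approached as $\rho/b\to0$.

The linear dependence is also attained with the measured neutrino parameters. For $m_{\nu1}=0$, let $\rho_i=M_Rm_{\nu i}/v_u^2$, denote the columns of $U$ by $U_i$, and take
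\begin{equation}
z_1=\sqrt{\rho_2}\,\cosh\phi\;U_2^*\;,\qquad z_2=i\sqrt{\rho_2}\,\sinh\phi\;U_2^*\;,\qquad z_3=\sqrt{\rho_3}\;U_3^*\;.
\end{equation}
This solves Eq.~(\ref{Seesaw}) for all $\phi$, and $\B=U\operatorname{diag}(0,\rho_2\cosh2\phi,\rho_3)U^\dagger$. At large $\phi$, Eq.~(\ref{T}) gives $|T|=|J_{\rm PMNS}|\,b\,\rho_3\,(b-\rho_3)$, with $\rho_3\geq\rho/2$.

\paragraph{Four right-handed neutrinos.}
Take four degenerate states with $z_{1},\dots,z_4$ equal to $u/\sqrt2$, $iu/\sqrt2$, $q/\sqrt2$ and $iq/\sqrt2$. Lepton number is conserved, and $\N=\K=0$ for any $u$ and $q$. With the directions of Eq.~(\ref{Tri}), $|u|^2=b$ and $|q|^2=b/2$, one finds $T=b^3/(24\sqrt3)$. No bound vanishing with the neutrino masses can therefore hold. This is in line with the sizeable EDMs found in inverse seesaw models with two pseudo-Dirac pairs~\cite{AT}.

\paragraph{Complex coefficients.}
The leading flavor off-diagonal effect in Ref.~\cite{MS} comes from the structure $i[\A,\B]\B$, whose coefficient violates CP in the sense of Eq.~(\ref{Split}). It gives
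\begin{equation}
\im\big(i[\A,\B]\B\big)^{11}=\sum_J(\A^{11}-\A^{JJ})\,|\B^{1J}|^2\;,
\end{equation}
which is of order $ab^2$ for $\B=b\,ww^T$ with generic real $w$, even when $\rho=\rho'=0$. So the off-diagonal class contains two parametrically different kinds of phases, and only those of the neutrino sector are tied to the neutrino masses.

\section{Conclusions}

We have bounded the effect of the seesaw phases on the leptonic EDMs, without truncating the MFV expansion and without restricting the Casas--Ibarra matrix or the heavy spectrum. The results are the following.

\begin{enumerate}
\item With three right-handed neutrinos, all the neutrino spurions are aligned with a single flavor vector, and can be made simultaneously real, up to $5(\rho+\rho')$. Slepton soft-breaking terms with CP-conserving coefficients inherit this property, see Eq.~(\ref{Soft}).

\item The contribution of the neutrino phases to $\im\mathcal{C}^{II}$ is at most $5\mathcal{N}b(\rho+\rho')$. Their smallness, found numerically in Ref.~\cite{MS} for degenerate masses and moderate $\mathbf{R}$, therefore extends to the whole region where $\rho$ and $\rho'$ are small, including Yukawa couplings of order one. An EDM due to these phases would imply the lower limit (\ref{Mmin}) on the seesaw scale.

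\item The parameter $\rho'$ is not needed for a degenerate spectrum, where the EDMs are $\mathcal{O}(y_\tau^2b^2\rho+b\rho^2)$, for two right-handed neutrinos, where they are $\mathcal{O}(b\rho)$, or for lepton-number conserving chains, where they are $\mathcal{O}(b^{3/2}\rho^{1/2})$.

\item All the scalings derived for three right-handed neutrinos are attained, and the constants in Eq.~(\ref{Sharp}) are the best possible. A large EDM at a low seesaw scale requires CP-violating or large coefficients, a cancellation between heavy states of different mass, or a fourth singlet.
\end{enumerate}

The constant in the general bound has not been optimized, and the bound adds nothing to spurion counting once $\rho+\rho'$ is comparable to $b$. To turn it into a limit for a specific model, one has to compute $\mathcal{N}$. Since Eq.~(\ref{Real}) concerns the spurions and not a particular operator, it can also be applied to other CP-odd observables with an MFV expansion, such as the T-odd correlations in $\mu\to eee$.

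\end{document}
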